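# Semiclassical work distribution for processes of arbitrary duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum distribution of work approaches the classical one when $\hbar\to0$ and the duration $\tau$ of the process is fixed. For chaotic systems this correspondence has been thought to be at risk beyond the Ehrenfest time. We prove that it holds uniformly in $\tau$ for a particle in a driven cavity whose instantaneous dynamics is ergodic. The walls may move and have corners, and no condition on the level spacings is needed. The semiclassical characteristic function of García-Mata, Roncaglia and Wisniacki is valid with the same uniformity. For weak driving we prove that it is valid uniformly in $\tau$ even where the classical formula fails, assuming only that the initial cavity is ergodic. This covers the driven stadium billiard at fixed $\hbar$ and high temperature. An example shows that uniformity can fail without ergodicity.

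## I. Introduction

The work done on an isolated quantum system is commonly identified with the difference between two measured energies [1,2]. The classical fluctuation theorems carry over with this definition. An independent test is whether it also reproduces the classical statistics of work when $\hbar\to0$.

Jarzynski, Quan and Rahav established this correspondence in one dimension by WKB methods [3]. Zhu, Gong, Wu and Quan observed it numerically in a chaotic billiard with moving walls, and warned that it may break down after the Ehrenfest time [4]. García-Mata, Roncaglia and Wisniacki used the dephasing representation [5] to propose a semiclassical characteristic function for chaotic systems, first for a quench [6] and then for a finite-time process [7]. They derived its classical limit. Its agreement with the quantum function rested on an ansatz and on numerical tests. Later work obtained the classical limit from path integrals [8], the formal corrections of order $\hbar^2$ [9], and a semiclassical work identity [10].

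These derivations keep $\tau$ fixed as $\hbar\to0$. Rigorous propagation estimates for smooth systems reach times of order $|\log\hbar|$ [11,12]. The quantum adiabatic theorem [13] applies at the other extreme, where $\tau\to\infty$ at fixed $\hbar$. The two limits need not commute [14–16], and energy spreading in chaotic systems between these extremes has been studied by perturbative and semiclassical arguments [17]. This intermediate range matters in practice. We will see that raising the temperature of a planar billiard, with $\hbar$ and $\tau$ fixed, leads to durations of the order of the Heisenberg time.

In this paper we prove the correspondence for all durations at once (Theorem 1), and we prove the formula of Ref. [7] in a regime where it differs from the classical one (Theorem 2). To our knowledge neither uniform statement was known. The method is that of semiclassical measures [18], which Gérard and Leichtnam developed for billiards [19] (see also [20]). We borrow two further ideas: mixed states of norm $O(\hbar^D)$ have bounded limiting densities [21], and long-time averages have flow-invariant limits [22]. We combine these with an exact balance equation and with Hertz's adiabatic invariant [23,24]. No trajectory has to be followed for a time that grows as $\hbar\to0$.

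## II. Semiclassical approach

### A. The process

Consider a particle of mass $1/2$ in a cavity $\Omega_s=\Phi_s(\Omega)\subset\mathbb R^D$, where $D\ge2$ and $s=t/\tau\in[0,1]$. Here $\Phi_s$ is a smooth family of diffeomorphisms with $\Phi_0=\mathrm{id}$. The domain $\Omega$ is bounded, and its boundary consists of finitely many compact smooth faces that meet along smooth edges of codimension at least two. The Hamiltonian is
$$H_s=-\hbar^2\Delta+V_s$$
with Dirichlet conditions, and $V_s(q)$ is smooth in $(s,q)$. The duration ranges over $\mathcal T=[0,\infty)$ if the walls are fixed. If they move, it ranges over $\mathcal T=[\tau_0,\infty)$, with $\tau_0>0$ arbitrary.

The initial state is $\rho=e^{-\beta H_0}/Z^{\rm Q}$, and $U_s$ is the propagator up to time $s\tau$. Let $E_0$ and $E_1$ be the measured initial and final energies. The work $W=E_1-E_0$ has distribution $P^{\rm Q}$ and characteristic function [2]
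$$G^{\rm Q}(u)=\mathrm{Tr}\big[e^{iuH_1}U_1e^{-iuH_0}\rho\,U_1^\dagger\big].\tag{1}$$

Classically, let $h_s(z)=p^2+V_s(q)$, where $z=(q,p)$. Let $\Psi_s^t$ be the flow of $h_s$ with $s$ frozen and with elastic reflections. The process maps $z$ to $z_\tau(z)$ and performs the work $W_\tau(z)=h_1(z_\tau(z))-h_0(z)$. Brackets denote averages over the Gibbs density $\rho^{\rm C}=e^{-\beta h_0}/Z^{\rm C}$. The classical distribution $P^{\rm C}$ has characteristic function $G^{\rm C}(u)=\langle e^{iuW_\tau}\rangle$, and the proposal of Ref. [7] reads
$$G^{\rm SC}(u)=\Big\langle\exp\Big(iu\int_0^1W_\tau\circ\Psi_0^{\theta u\hbar}\,d\theta\Big)\Big\rangle.\tag{2}$$

### B. Reduction to a fixed cavity

The unitary map $\psi\mapsto|\det D\Phi_s|^{1/2}\psi\circ\Phi_s$ brings the problem to $\Omega$ [25]. We keep the names $H_s$, $h_s$ and $U_s$ for the transformed objects. With $\varepsilon=1/\tau$, $\hat p=-i\hbar\nabla$ and $w_s=(D\Phi_s)^{-1}\partial_s\Phi_s$, the Schrödinger equation becomes
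$$i\hbar\varepsilon\,\partial_sU_s=K_sU_s,\qquad K_s=H_s-\tfrac{\varepsilon}{2}(w_s\cdot\hat p+\hat p\cdot w_s).\tag{3}$$
For fixed walls $K_s=H_s$.

Let $\Lambda^2=1-\hbar^2\Delta$ on $\Omega$, and let $\mathcal D$ be the Dirichlet form domain with norm $\|\Lambda\psi\|$. For a suitable constant $c$, we have $K_s+c\ge1$, the form $K_s+c$ is comparable to $\Lambda^2$, and $\pm\partial_sK_s\le C(K_s+c)$. All constants are independent of $s$, of $\hbar\le1$ and of $\tau\in\mathcal T$.

Closed semibounded forms that have a common domain and depend smoothly on time generate a unitary propagator. It preserves that domain and solves the Schrödinger equation in the dual space $\mathcal D'$ [26]. The mean of $K_s$ changes at the rate given by the mean of $\partial_sK_s$, so Gronwall's inequality bounds $U_s$ on $\mathcal D$ uniformly.

The classical phase space is now $\Gamma=\Omega\times\mathbb R^D$. The motion is generated by $k=h_s-\varepsilon w_s\cdot p$, that is, by
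$$L=\varepsilon\partial_s+\{k,\cdot\},\qquad\{k,b\}=\partial_pk\cdot\partial_qb-\partial_qk\cdot\partial_pb .$$
For $\varepsilon=0$ this gives the frozen flows.

Near a face choose coordinates $(y,r)$ with $\Omega=\{r>0\}$, and let $(\eta,\nu)$ be the conjugate momenta. A reflection exchanges the two values of $\nu$ that share the same $(s,y,\eta,k)$. This is elastic reflection in the frame of the wall. Since $dk/ds=\partial_sk$ along trajectories, Gronwall's inequality also gives
$$|W_\tau|\le C(1+|h_0|).\tag{4}$$

Call a finite stretch of trajectory *regular* if it has finitely many reflections, none grazing or at an edge. Such stretches depend smoothly on the initial point and on the parameters. Almost every trajectory is regular, by the usual billiard argument [27], which we recall because the walls move.

Flights and reflections preserve phase-space volume and the flux measure $dt\,dy\,d\eta\,dk$ on the wall. Grazing and edge states have codimension at least two, so only a null set meets them after finitely many reflections. Now fix a bounded set of initial points and a finite time. The states at the $n$th reflection, for $n=1,2,\dots$, form disjoint subsets of a set of finite flux, because the energy stays bounded. The flux of the $n$th subset equals the volume of the initial points with at least $n$ reflections. This volume therefore tends to zero.

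### C. Symbols and Husimi functions

All limits below are taken along sequences with $\hbar\to0$. The duration and the potential may vary along the sequence, provided the coefficients of $K_s$ converge smoothly. The functions $k$ and $h_s$ then refer to the limit.

Fix a normalized $g\in C_c^\infty(\mathbb R^D)$ and define the wave packets
$$e_z(q')=\hbar^{-D/4}g\big((q'-q)/\sqrt\hbar\big)\,e^{ip\cdot q'/\hbar}.$$
They satisfy $(2\pi\hbar)^{-D}\int|e_z\rangle\langle e_z|\,dz=1$. For $z\in\Gamma$ and small $\hbar$ they are supported inside $\Omega$.

We say that a norm-bounded sequence of operators $B$ *has symbol* $b$, a bounded function on $\Gamma$, if $\|(B-b(z))e_z\|\to0$ in $L^1_{\rm loc}(\Gamma)$. We need four rules.

1. Symbols respect sums, products and integrals over a parameter with an integrable norm bound. This follows from the triangle inequality and dominated convergence.

2. Direct differentiation gives $\|(K_s-k(z))e_z\|\to0$, so the spectral measure of $K_s$ in the state $e_z$ concentrates at $k(z)$. Hence $f(K_s)$ has symbol $f(k)$ for bounded continuous $f$, and likewise for $H_s$. A multiplication operator $F(q)$, with $F$ bounded and continuous, has symbol $F$.

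3. Let $R=(K_s+c)^{-1}$. Suppose that $Q:\mathcal D\to\mathcal D'$ is uniformly bounded and that $\|(Q-\sigma(z))e_z\|\to0$ for every $z\in\Gamma$. Then $RQR$ has symbol $\sigma/(k+c)^2$. Indeed, $R:\mathcal D'\to\mathcal D$ is uniformly bounded, and $Re_z-e_z/(k(z)+c)\to0$ in $\mathcal D$.

4. If $\varphi(s,E)$ is smooth and compactly supported, then $\partial_s[\varphi(s,K_s)]$ has symbol $\partial_s[\varphi(s,k)]$. To see this, write $\varphi(s,K_s)$ as a Fourier integral of $e^{itR}$ and use rules 1–3 in
$$\partial_se^{itR}=-i\int_0^te^{it'R}\,R(\partial_sK_s)R\,e^{i(t-t')R}\,dt'.$$

We call a sequence $X$ *admissible* if
$$\|X\|\le C\hbar^D,\qquad\|\Lambda X\Lambda\|_1\le C,$$
where $\|\cdot\|_1$ is the trace norm. Admissibility is preserved by $X\mapsto U_sXU_s^\dagger$, uniformly in $\tau$. The Husimi function $x_\hbar(z)=(2\pi\hbar)^{-D}\langle e_z|X|e_z\rangle$ is bounded, so it has weak-$*$ limits along subsequences.

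**Lemma 1.** *If $X$ is admissible and $B$ has symbol $b$, then*
$$\int(1+|p|)\,|x_\hbar|\,dz\le C,\qquad\mathrm{Tr}[XB]-\int_\Gamma x_\hbar b\,dz\to0 .$$

*Proof.* Write $X=\sum_n\mu_n|\psi_n\rangle\langle\psi_n'|$, with $\mu_n\ge0$, $\sum_n\mu_n\le C$ and $\|\Lambda\psi_n\|=\|\Lambda\psi_n'\|=1$. Plancherel's theorem gives
$$(2\pi\hbar)^{-D}\int(1+p^2)\,|\langle e_z|\psi_n\rangle|^2dz\le C .$$
The Cauchy–Schwarz inequality yields the first claim. It also shows that the region $|p|>M$ contributes $O(1/M)$ to
$$\mathrm{Tr}[XB]=(2\pi\hbar)^{-D}\int\langle e_z|XB|e_z\rangle\,dz .$$
For $|p|\le M$ the integrand, including its prefactor, is bounded. A thin layer around $\partial\Omega$ thus contributes little. In the interior the integrand differs from $x_\hbar b$ by at most $C\|(B-b(z))e_z\|$. ∎

Comparison with the eigenvalues of an enclosing box shows that $(2\pi\hbar)^De^{-\beta H_0}$ is admissible. Lemma 1 then gives $(2\pi\hbar)^DZ^{\rm Q}\to Z^{\rm C}$. Consequently, for bounded continuous $a$, the sequence $a(H_0)\rho$ is admissible and its Husimi function tends to $a(h_0)\rho^{\rm C}$.

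### D. Transport

Let $X(s)$ be admissible uniformly in $s$. After passing to a subsequence, its Husimi function has a weak-$*$ limit $x$ on $[0,1]\times\Gamma$, and limits $x_0$ and $x_1$ at $s=0$ and $s=1$. These limits are bounded and integrable.

**Lemma 2.** *Suppose that $\varepsilon\to\varepsilon_*<\infty$ and*
$$\varepsilon\,\partial_sX=-\tfrac i\hbar[K_s,X]+o(1),\tag{5}$$
*where the error is small in trace norm, uniformly in $s$. For fixed walls the choice $\varepsilon=0$ is allowed.*

*(a) If $\varepsilon_*>0$, then $x_1\circ z_{1/\varepsilon_*}=x_0$.*

*(b) If $\varepsilon_*=0$, then $x$ is invariant under the frozen flows. Thus $\iint xF=\iint x\bar F$ for every bounded $F(s,z)$, where $\bar F$ is its infinite-time average under $\Psi_s^t$.*

*If instead the walls are fixed, $\tau\to0$ and $X(s)=U_sX(0)U_s^\dagger$, then $x_1=x_0$.*

*Proof.* A *test function* will be a smooth, compactly supported function $b$ on $[0,1]\times\bar\Omega\times\mathbb R^D$ that vanishes near edge and grazing states and takes equal values at states related by reflection. We first show that, with $\varepsilon_*$ in $L$,
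$$\varepsilon_*\Big[\int x_1\,b|_{s=1}\,dz-\int x_0\,b|_{s=0}\,dz\Big]=\iint x\,Lb\;dz\,ds.\tag{6}$$

*Step 1: operators that respect the wall.* Let $Y$ be a smooth, compactly supported vector field that is tangent to $\partial\Omega$ and vanishes near the edges. The operator
$$S=\exp\big[\tfrac i2(Y\cdot\hat p+\hat p\cdot Y)\big]$$
is the unitary pullback by the flow of $Y$ for a time $\hbar$. It preserves $\mathcal D$, and $Se_z-e^{iY(q)\cdot p}e_z\to0$, also after any power of $\hat p$ is applied. For smooth $A(s,q)$, put
$$Q=\tfrac i\hbar[K_s,AS]=\Big(\tfrac i\hbar[K_s,A]+\tfrac i\hbar A\,(K_s-SK_sS^{-1})\Big)S .$$
This identity holds on $C_c^\infty(\Omega)$, hence as an identity of forms on $\mathcal D$.

The coefficients of $SK_sS^{-1}$ are those of $K_s$ transformed by a diffeomorphism $\mathrm{id}+O(\hbar)$. The expression in parentheses is therefore a polynomial of degree at most two in $\hat p$, with smoothly convergent coefficients. Its limiting symbol is $\{k,A\}+iA\{k,Y\cdot p\}$. So $Q$ satisfies rule 3 with $\sigma=\{k,Ae^{iY\cdot p}\}$.

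Take $B=\varphi_1(K_s)\,AS\,\varphi_2(K_s)$ with $\varphi_1,\varphi_2\in C_c^\infty(\mathbb R)$, and let $\varphi=\varphi_1\varphi_2$. By rules 1–4, the operators $B$, $\partial_sB$ and $\frac i\hbar[K_s,B]$ have symbols $b$, $\partial_sb$ and $\{k,b\}$, where
$$b=A(s,q)\,e^{iY(q)\cdot p}\,\varphi(k).\tag{7}$$
Equation (5) gives
$$\varepsilon\frac d{ds}\mathrm{Tr}[XB]=\mathrm{Tr}\Big[X\Big(\varepsilon\partial_sB+\tfrac i\hbar[K_s,B]\Big)\Big]+o(1).$$
Integrating in $s$ and using Lemma 1 proves (6) for the functions (7).

*Step 2: all test functions.* By a partition of unity in $q$, we may work in one chart. If $b$ is supported in the interior, Fourier transformation in $p$ expresses it as a rapidly convergent superposition of functions (7), with $Y$ constant near the support of $A$. Hence (6) holds.

In a boundary chart, reflection symmetry means that $b|_{r=0}=F(s,y,\eta,k)$. The function $F$ is smooth and compactly supported, because $b$ vanishes near grazing states. Let $\chi$ be a cutoff equal to one near zero, and set $b_1=\chi(r)F(s,y,\eta,k)$. Fourier transformation of $F$ in its last two arguments expresses $b_1$ as a superposition of functions (7), with $Y=\alpha\cdot\partial_y$ near the support of $A$. So (6) holds for $b_1$.

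The remainder $b_2=b-b_1$ is $O(r)$. The functions $b_2^\delta=(1-\chi(r/\delta))b_2$ are supported in the interior. As $\delta\to0$ we have $b_2^\delta\to b_2$ and $Lb_2^\delta\to Lb_2$, boundedly and pointwise for $r>0$. This proves (6) for $b_2$.

*Step 3: conclusion.* For (a), let $f\in C_c^\infty(\Gamma)$ be supported close to a point whose trajectory is regular. Transporting $f$ along the flow gives a test function with $Lb=0$. Then (6) reads $\int(x_1\circ z_{1/\varepsilon_*})f=\int x_0f$. Regular points have full measure, so (a) follows.

For (b), fix $t>0$ and let $\Psi^t(s,z)=(s,\Psi_s^tz)$. Let $f(s,z)$ be smooth and supported close to an interior point whose trajectory is regular on $[0,t]$. Then $b=\int_0^tf\circ\Psi^{-t'}dt'$ is a test function with $Lb=f-f\circ\Psi^{-t}$. Equation (6) gives $x\circ\Psi^t=x$ almost everywhere. The statement about $\bar F$ follows from Birkhoff's theorem and dominated convergence.

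For the last claim, take $B=AS$ with $A\in C_c^\infty(\Omega)$ and $Y=\alpha$ near its support. Since $Q:\mathcal D\to\mathcal D'$ is uniformly bounded, $\mathrm{Tr}[(X(1)-X(0))B]=O(\tau)$. Thus $\int(x_1-x_0)A(q)e^{i\alpha\cdot p}\,dz=0$ for all $A$ and $\alpha$, and $x_1=x_0$. ∎

## III. Classical limit

### A. General processes

The chaos assumption is the following.

**(E)** *For almost every $(s,E)$, the frozen flow $\Psi_s^t$ is ergodic on the shell $h_s=E$, with its microcanonical measure.*

Let $N_s(E)$ be the phase-space volume of $\{h_s\le E\}$. It is proportional to $\int_{\Omega_s}(E-V_s)_+^{D/2}dq$. It is therefore locally Lipschitz in $(s,E)$, and maps $[\inf V_s,\infty)$ homeomorphically onto $[0,\infty)$.

**Theorem 1.** *Fix $\beta$, and let $u$ range over a bounded set.*

*(a) For any process as in Sec. II A, $G^{\rm Q}-G^{\rm SC}$ and $G^{\rm Q}-G^{\rm C}$ tend to zero as $\hbar\to0$, uniformly in $u$ and for $\tau$ in bounded subsets of $\mathcal T$.*

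*(b) Under (E) no bound on $\tau$ is needed:*
$$\lim_{\hbar\to0}\ \sup_{\tau\in\mathcal T}\ \sup_u\Big(|G^{\rm Q}(u)-G^{\rm SC}(u)|+|G^{\rm Q}(u)-G^{\rm C}(u)|\Big)=0.\tag{8}$$
*Likewise, $\int F\,dP^{\rm Q}-\int F\,dP^{\rm C}\to0$ uniformly in $\tau\in\mathcal T$, for every bounded continuous $F$.*

*(c) Under (E), let $\hbar\to0$ and $\tau\to\infty$ in any manner. Then $(E_0,E_1)$ converges in distribution to $\big(h_0,\;N_1^{-1}(N_0(h_0))\big)$, with $z$ drawn from $\rho^{\rm C}$.*

*Proof.* The mean of $|W|$ is uniformly bounded, both quantum mechanically and classically. The three characteristic functions are thus uniformly Lipschitz, and we may fix $u$. By compactness of $[0,\infty]$, it suffices to show that they have a common limit along any sequence with $\hbar\to0$ and $\tau\to\tau_*$.

For bounded continuous $a$, put $X(s)=U_s\,a(H_0)\rho\,U_s^\dagger$, so that $x_0=a(h_0)\rho^{\rm C}$. Writing $\mathbb E$ for the average over measurement outcomes, Lemma 1 gives, for bounded continuous $f$,
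$$\mathbb E[a(E_0)f(E_1)]=\mathrm{Tr}[X(1)f(H_1)]\to\int x_1f(h_1)\,dz.\tag{9}$$

*Finite $\tau_*$.* By Lemma 2, the limit in (9) is $\langle a(h_0)f(h_1\circ z_{\tau_*})\rangle$. The joint distribution of the two energies therefore converges to the classical one. Also $W_\tau\to W_{\tau_*}$ almost everywhere, by continuity of regular trajectories. By (4), this convergence holds in $L^1(\rho^{\rm C})$.

*Infinite $\tau_*$, quantum side.* Let $\varphi(s,E)$ be smooth and compactly supported. Since $\varphi(s,K_s)$ commutes with the generator, we have the exact balance equation
$$\frac d{ds}\mathrm{Tr}\big[X\,\varphi(s,K_s)\big]=\mathrm{Tr}\big[X\,\partial_s[\varphi(s,K_s)]\big].\tag{10}$$
The large factor $\tau/\hbar$ has dropped out. Rule 4, Lemma 1 and Lemma 2(b) give
$$\int x_1\,\varphi(1,h_1)\,dz-\int x_0\,\varphi(0,h_0)\,dz=\iint x\;\overline{\partial_s[\varphi(s,h_s)]}\;dz\,ds,\tag{11}$$
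where the bar is the time average.

Equation (11) extends to Lipschitz $\varphi$ of compact support by mollification. Indeed, the gradients converge boundedly almost everywhere, and null sets of $(s,E)$ have null preimages under $(s,z)\mapsto(s,h_s(z))$.

For $\phi\in C_c^\infty(\mathbb R)$ we have $\int\phi(h_s)\,dz=-\int\phi'(E)N_s(E)\,dE$. Differentiating in $s$ yields Hertz's identity
$$\partial_sN_s(E)+\langle\partial_sh_s\rangle_{s,E}\;\partial_EN_s(E)=0\tag{12}$$
almost everywhere, where $\langle\cdot\rangle_{s,E}$ is the microcanonical average.

Choose $\varphi=f(N_s(E))$ with $f\in C_c^1(\mathbb R)$, cut off at energies below the range of $h_s$. Under (E), time averages equal microcanonical averages. By (12), the right side of (11) then vanishes. Together with (9), this gives
$$\mathbb E\big[a(E_0)\,f(N_1(E_1))\big]\to\big\langle a(h_0)\,f(N_0(h_0))\big\rangle .$$
Since $N_1$ is a homeomorphism, (c) follows.

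*Infinite $\tau_*$, classical side.* For each $\tau_j$ in the sequence, use the finite case to choose $\hbar_j'<1/j$ so that the quantum and classical joint distributions are within $1/j$ in the Lévy–Prokhorov metric. Statement (c) applies to $(\hbar_j',\tau_j)$, so the classical joint distribution has the same limit. This recovers, for our cavities, the classical ergodic adiabatic theorem [24]. Thus $W_\tau$ converges in probability to
$$W_\infty=N_1^{-1}(N_0(h_0))-h_0 ,$$
and by (4) it converges in $L^1(\rho^{\rm C})$.

*The semiclassical function.* In both cases $P^{\rm Q}$ and $P^{\rm C}$ converge weakly to the distribution of $W_{\tau_*}$. The flow $\Psi_0^t$ acts isometrically and strongly continuously on $L^1(\rho^{\rm C})$. Therefore
$$|G^{\rm SC}-G^{\rm C}|\le|u|\Big(2\|W_\tau-W_{\tau_*}\|_{L^1}+\sup_{|t|\le|u|\hbar}\|W_{\tau_*}\circ\Psi_0^t-W_{\tau_*}\|_{L^1}\Big)\to0 .$$
This proves (a) and (b). ∎

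By Weyl's law, $N_s(E)/(2\pi\hbar)^D$ counts levels to leading order. Part (c) therefore says that the final and initial level numbers satisfy $n/m\to1$ in probability. This is a coarse-grained quantum adiabatic theorem in which the required duration does not grow as $\hbar\to0$.

### B. Weak driving

A smooth potential can destroy (E), for example by creating stable islands. Moreover, Theorem 1 does not distinguish $G^{\rm SC}$ from $G^{\rm C}$. Both points are addressed by considering
$$H_s=-\hbar^2\Delta+\lambda V_s,\qquad V_0=0,\qquad\lambda>0,$$
in a fixed cavity. The work is of order $\lambda$, so we set $u=\xi/\lambda$. The dephasing time in (2) is then $T=\xi\hbar/\lambda$, which need not be small. Let $v_s$ be the mean of $V_s$ over $\Omega$.

**Theorem 2.** *Suppose only that the free billiard in $\Omega$ is ergodic. For fixed $\beta$ and $\xi$,*
$$\lim_{(\hbar,\lambda)\to(0,0)}\ \sup_{\tau\ge0}\big|G^{\rm Q}(\xi/\lambda)-G^{\rm SC}(\xi/\lambda)\big|=0,\tag{13}$$
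*with no restriction on $\hbar/\lambda$. If also $\tau\to\infty$ or $\hbar/\lambda\to\infty$, both functions tend to $e^{i\xi v_1}$.*

*Proof.* Both functions are conjugated by $\xi\mapsto-\xi$, so take $\xi>0$. Pass to a sequence with $\tau\to\tau_*$ and $T\to T_*$ in $[0,\infty]$. The limiting classical flow is the free billiard flow $\Psi_0^t$.

The scaled classical work $\omega=W_\tau/\lambda$ is the integral of $\partial_sV_s$ along the trajectory, so it is bounded. If $\tau_*<\infty$, it converges almost everywhere, and in $L^1(\rho^{\rm C})$, to
$$\omega_*=\int_0^1(\partial_sV_s)\circ\Psi_0^{s\tau_*}\,ds .$$

*Case 1: $\tau_*$ and $T_*$ finite.* Fix $s,\theta\in[0,1]$, and put $\mathcal U=U_se^{-i\theta uH_0}$ and $t=s\tau_*+\theta T_*$. For $f\in C_c(\Gamma)$, the operator $\int f(z)|e_z\rangle\langle e_z|\,dz$ is admissible, with Husimi limit $f$. Apply Lemma 2 to each factor of $\mathcal U$, and then Lemma 1. For every real continuous $F(q)$ on $\bar\Omega$, we obtain
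$$\langle e_z|\,\mathcal U^\dagger F\,\mathcal U\,|e_z\rangle\to F(\Psi_0^tz)\quad\text{weak-}* .$$
Using this for $F$ and $F^2$ shows that $\|(\mathcal U^\dagger F\mathcal U-F(\Psi_0^tz))e_z\|^2$ tends weak-$*$ to zero. Being nonnegative, it tends to zero in $L^1_{\rm loc}$. Hence $\mathcal U^\dagger F\mathcal U$ has symbol $F\circ\Psi_0^t$.

Now $U_1^\dagger H_1U_1=H_0+\lambda\hat\omega$, where $\hat\omega=\int_0^1U_s^\dagger(\partial_sV_s)U_s\,ds$. By rule 1, $\hat\omega(\theta)=e^{i\theta uH_0}\hat\omega\,e^{-i\theta uH_0}$ has symbol $\omega_*\circ\Psi_0^{\theta T_*}$. The echo operator
$$M(\theta)=e^{i\theta u(H_0+\lambda\hat\omega)}e^{-i\theta uH_0}$$
solves $M'=i\xi M\hat\omega(\theta)$. Its Dyson series converges uniformly in norm, so symbols can be taken term by term. Lemma 1 gives
$$G^{\rm Q}=\mathrm{Tr}[\rho M(1)]\to\Big\langle\exp\Big(i\xi\int_0^1\omega_*\circ\Psi_0^{\theta T_*}\,d\theta\Big)\Big\rangle .$$
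Since $\omega\to\omega_*$ in $L^1$, this is also the limit of (2).

*Case 2: $\tau_*$ or $T_*$ infinite.* Define
$$X(s)=U_se^{-iuH_0}\rho\,U_s^\dagger,\qquad Z(s)=\int_0^1e^{i(1-\theta)uH_s}X(s)\,e^{i\theta uH_s}\,d\theta ,$$
and $\gamma(s)=e^{-i\xi v_s}\mathrm{Tr}[e^{iuH_s}X(s)]$. Then $\gamma(0)=1$ and $\gamma(1)=e^{-i\xi v_1}G^{\rm Q}$. Duhamel's formula gives
$$\gamma'(s)=i\xi e^{-i\xi v_s}\,\mathrm{Tr}\big[(\partial_sV_s-\partial_sv_s)Z(s)\big].\tag{14}$$

The family $Z(s)$ is admissible, because $e^{i\theta uH_s}$ is uniformly bounded on $\mathcal D$. It satisfies
$$\frac1\tau\,\partial_sZ=-\frac i\hbar[H_s,Z]+O(\xi/\tau),\qquad\Big\|\frac1\hbar[H_s,Z]\Big\|_1\le\frac2T ,$$
with the error in trace norm. The first relation follows by differentiation. The second follows because $-iu[H_s,Z]$ is the integral of a total derivative in $\theta$.

Thus $Z$ satisfies (5), with $\varepsilon=1/\tau$ if $\tau_*=\infty$ and with $\varepsilon=0$ if $T_*=\infty$. By ergodicity, the time average of $\partial_sV_s-\partial_sv_s$ is zero. Lemmas 1 and 2(b) show that the integral of (14) tends to zero. Hence $G^{\rm Q}\to e^{i\xi v_1}$.

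It remains to find the limit of $G^{\rm SC}$. If $\tau_*<\infty$, then $T\to\infty$. The $L^1$ ergodic theorem applied to $\omega_*$, whose mean on every shell is $v_1$, gives $G^{\rm SC}\to e^{i\xi v_1}$.

If $\tau_*=\infty$, use Theorem 1(a) to choose, for each $(\lambda_j,\tau_j)$, a value $\hbar_j'<1/j$ with $|G^{\rm Q}-G^{\rm C}|<1/j$ at $u=\xi/\lambda_j$. The quantum limit just proved applies to this new sequence, so $\langle e^{i\xi\omega}\rangle\to e^{i\xi v_1}$. This holds for every $\xi$, and $\omega$ is bounded. Hence $\omega\to v_1$ in $L^1(\rho^{\rm C})$, and again $G^{\rm SC}\to e^{i\xi v_1}$. ∎

The classical function cannot replace $G^{\rm SC}$ in (13). For a quench, $G^{\rm C}(\xi/\lambda)$ is the mean of $e^{i\xi V_1}$ over $\Omega$. If $V_1$ is not constant and $\xi\neq0$, this has modulus less than one. In contrast, $|G^{\rm Q}|\to1$ when $\hbar/\lambda\to\infty$.

## IV. Examples

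We first relate the theorems to high temperature at fixed $\hbar$. Measuring energy in units of $1/\beta$ gives an equivalent problem at unit temperature, with
$$\hbar'=\hbar\sqrt\beta,\qquad\tau'=\tau/\sqrt\beta,\qquad V'=\beta V,\qquad u'=u/\beta.\tag{15}$$
All three characteristic functions are unchanged by this rescaling. At fixed $\tau>0$, we have $\tau'\propto1/\hbar'$ as $\beta\to0$. In two dimensions this is the scale of the Heisenberg time, far beyond $|\log\hbar'|$.

**Stadium with a rising potential.** The model of Ref. [7] is the desymmetrized stadium, with $\hbar=1$ and $V_s=sV$, where $V$ is a sum of four Gaussians. The stadium is ergodic [28]. By (15), Theorem 2 applies with $\lambda=\beta$ and $\xi=u$. For every smooth $V$, of any fixed strength, and every $u$,
$$\lim_{\beta\to0}\ \sup_{\tau\ge0}\,|G^{\rm Q}(u)-G^{\rm SC}(u)|=0 .$$
This proves the high-temperature agreement observed in Ref. [7], for all durations. Here $\hbar'/\lambda\to\infty$, so the work concentrates at the spatial mean of $V$.

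**Stadium with a piston.** Let $V_s=0$, and let the length of the straight part vary smoothly while remaining positive. The map $\Phi_s$ stretches only that part. Every instantaneous cavity is a stadium, so (E) holds and (8) applies.

Since $N_s(E)=\pi|\Omega_s|E$, Theorem 1(c) gives
$$G^{\rm Q}(u)\to\frac1{1-iu\kappa/\beta},\qquad\kappa=\frac{|\Omega_0|}{|\Omega_1|}-1,$$
whenever $\hbar\to0$ and $\tau\to\infty$. This is the classical quasistatic law [29]. By (15), it also describes the limit $\beta\to0$ at fixed $\hbar$. Uniformly in $\tau\ge\tau_0$, the variable $\beta W$ converges in distribution to $\kappa$ times a unit exponential variable.

**Failure without ergodicity.** The following example adapts Berry's double well [14]. Take $\Omega=(-2,2)\times(0,1)$ and $V_s=V_0(q_1)+s\Theta(q_1)$, with both functions smooth.

- The barrier $V_0$ is even and takes values in $[0,1]$. It equals $1$ for $|q_1|\le1/2$ and vanishes for $|q_1|\ge1$.
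- The function $\Theta$ is odd, satisfies $|\Theta|\le1$, and equals $\mathrm{sign}\,q_1$ for $|q_1|\ge1/2$.

A classical particle with $h_0<1$ stays in its well, so $W_\tau=\pm1$ for every $\tau$. The two signs are equally likely. Therefore $|G^{\rm C}(\pi/2)|$ and $|G^{\rm SC}(\pi/2)|$ are at most the Gibbs probability of $h_0\ge1$, which vanishes as $\beta\to\infty$.

In the quantum problem the variables separate, and the levels $\mathcal E_n(s)$ of the $q_1$ motion are simple for all $s$. As $\tau\to\infty$ at fixed $\hbar$, the adiabatic theorem [13] gives $W=\mathcal E_n(1)-\mathcal E_n(0)$. The min–max principle, with trial functions on $(-2,-1)$ for the upper bound, gives
$$\mathcal E_n(0)\ge(\pi\hbar n/4)^2,\qquad-1\le\mathcal E_n(1)\le-1+(\pi\hbar n)^2 .$$
Hence $|W+1|\le15E_0$. As $\hbar\to0$, the distribution of $E_0$ tends to that of $h_0$, which concentrates at zero for large $\beta$. Then $G^{\rm Q}(\pi/2)$ is close to $-i$. For every sufficiently large $\beta$,
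$$\liminf_{\hbar\to0}\ \sup_{\tau\ge0}\,|G^{\rm Q}(\pi/2)-G^{\rm SC}(\pi/2)|\ge\tfrac12 ,$$
and the same holds for $G^{\rm C}$. So (E) cannot simply be dropped from Theorem 1(b).

## V. Summary

For a particle in an ergodic driven cavity, the quantum, semiclassical and classical work distributions agree as $\hbar\to0$, uniformly in the duration of the process. The breakdown beyond the Ehrenfest time considered in Ref. [4] does not occur at the level of weak convergence. For slow driving the work is fixed by conservation of the enclosed phase-space volume, however the adiabatic and semiclassical limits are combined. For weak driving the formula of Ref. [7] is uniformly correct under ergodicity of the initial cavity alone, while the classical formula is not.

The theorems give no rate of convergence. They do not resolve individual levels, the shrinking fluctuations around the adiabatic work, or the tails that enter exponential averages. Those questions remain open here.
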